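\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Main}{Main Theorem}
\renewcommand{\theMain}{}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\FT}{\mathrm{FTIME}}
\newcommand{\hist}{\mathrm{hist}}
\newcommand{\Hist}{\mathit{Hist}}
\newcommand{\Drop}{\mathit{Drop}}
\newcommand{\Play}{\mathit{Play}}

\title{Exact time classes for safe nested recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arai and Eguchi have shown that safe nested recursion on notation defines
the exponential-time computable functions.
We determine the exact time class, on multitape Turing machines, of every
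fragment of their algebra obtained by bounding the numbers of recursion
variables, parameters and nested calls.
With $k$ variables, no parameter and $r$ nested calls, the class is time
$n^{O(1)} r^{n^k/k+O(n^{k-1})}$; for one variable this is $n^{O(1)}r^n$.
With parameters and $r\geq 2$, it is time $2^{O(n^k)}$.
\end{abstract}

\section*{Introduction}

A function algebra describes a complexity class through closure
operations instead of machines.
Cobham's algebra for the polytime functions \cite{cob} still carries an
explicit bound in its recursion scheme.
Bellantoni and Cook \cite{bc} removed this bound by dividing the arguments
of a function $f(\vec x;\vec a)$ into \emph{normal} ones $\vec x$, which
may control a recursion, and \emph{safe} ones $\vec a$, which may receive
recursively computed values.
Arai and Eguchi \cite{ae} allowed the recursive calls to be nested and to
descend lexicographically through several variables.
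For the resulting class $\N$ they proved
\[
  f(\vec x;)\in\N \Longleftrightarrow
  f(\vec x)\text{ is computable in time }2^{n^{O(1)}}.
\]

This equivalence does not say which definitions correspond to which
exponentials.
Its two halves lose accuracy in different ways.
The simulation of machines in \cite{ae} spends $1$, $3$ and $6$ recursion
variables on exponents of degree $1$, $2$ and $3$, while the degree in
the time bound for a definition doubles with each recursion.
The same scheme has since been turned into a path order for exponential
time by Avanzini, Eguchi and Moser \cite{aem}, and its one-variable form
into a path order for time $2^{O(n)}$ by Avanzini and Eguchi \cite{ave}.
Clote \cite{clote} had earlier given a different safe scheme for time
$2^{O(n)}$.
None of these results fixes the base of the exponential.
Finer characterizations are known for register machines: for time $O(n^k)$
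by Leivant \cite{lei} and Marion \cite{mar}, and for time $O(n^{n^k})$ by
Covino and Pani \cite{cp}.
Osipov \cite{osi} treats general time--space bounds by a recursion with an
explicit width bound.

In this paper we identify the fragments of $\N$ exactly, including the
base and the leading coefficient of the exponent.
Let $\N[k,m,r]$ be the algebra in which every recursion has at most $k$
recursion variables, at most $m$ further normal arguments
(\emph{parameters}) and at most $r$ nested calls; see Definition
\ref{snrn}.
The class $\N$ is $\bigcup_k\N[k,\infty,3]$.

\begin{Main}
Let $k,r\geq1$ and $0\leq m\leq\infty$. Then
\[
 \N[k,m,r]=
 \begin{cases}
  \FT\bigl(n^{O(1)}\, r^{\,n^k/k+O(n^{k-1})}\bigr) & \text{if $m=0$,}\\[2pt]
  \FT\bigl(2^{O(n^k)}\bigr) & \text{if $m\geq1$ and $r\geq2$,}\\[2pt]
  \FT\bigl(n^{O(1)}\bigr) & \text{if $r=1$.}
 \end{cases}
\]
In particular, $\N[1,0,r]=\FT(n^{O(1)}r^n)$.
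\end{Main}

The first line is the principal result.
To our knowledge it is new for all $k\geq 1$ and $r\geq2$, and the second
line is new for $k\geq2$.
For $k=1$ the second line is the algebraic counterpart of \cite{ave}, and
the third line is a form of the theorem of \cite{bc}.
Taking the union over $k$ gives the theorem of Arai and Eguchi.
Moreover, the equalities cover functions \emph{with} safe arguments, for
which \cite{ae} gives an upper bound only.

The first line leaves no room for a polynomial overhead in either
direction.
We therefore prove two simulations whose overhead is polynomial in $n$
alone.
In Section \ref{sec:clock}, a recursion returns the history of a
computation, from which the configuration is recovered by replay.
This replaces the pairing functions of \cite{ae} and needs no additional
recursive call.
In Section \ref{sec:upper}, a machine evaluates a definition by passing to
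each call only those bits of the safe arguments that the call can reach.

All our algebras start from the initial functions of \cite{bc} and use the
restricted composition of Handley and Wainer \cite{hw}, as in \cite{ae}.
\begin{description}
\item[Initial functions]
The zero functions $O(\vec x;\vec a)=0$, the projections onto a normal or
a safe argument, $S_i(;a)=2a+i$ for $i=0,1$, $P(;a)=\lfloor a/2\rfloor$,
and $C(;a,b,c)$, which is $b$ for even $a$ and $c$ for odd $a$.
\item[Safe composition]
$f(\vec x;\vec a)=
 g(x_{i_1},\dots,x_{i_p};h_1(\vec x;\vec a),\dots,h_q(\vec x;\vec a))$.
\end{description}
Consequently each algebra is closed under \emph{explicit definitions},
that is, definitions by terms whose normal positions are occupied by
normal variables.
Some restriction of this kind is necessary, since with the composition of
\cite{bc} nested recursion yields all elementary functions \cite{cd}.

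\medskip\noindent
\textbf{Notations.}
We write $yi$ for $2y+i$ and $Py$ for $\lfloor y/2\rfloor$.
The binary length of $x$ is $|x|$, with $|0|=0$, and $\max|\vec x|$ is $0$
for the empty tuple.
If $e$ is a string of $B$ bits, possibly with leading zeros, then
$c\oplus e=2^Bc+e$.
If $u$ is a word over $\{S_0,S_1,P\}$, then $|u|$ is its length and $u(a)$
is the result of applying its letters to $a$ from left to right.
In time bounds, $n^{O(1)}$ and $O(n^j)$ stand for $(n+2)^c$ and
$c(n+1)^j$ with an arbitrary constant $c$.

\medskip\noindent
\textbf{Machines.}
A machine for $f(\vec x;a_1,\dots,a_l)$ is a deterministic multitape
Turing machine with $l+1$ additional registers, which initially hold
$a_0=0$ and $a_1,\dots,a_l$.
Each $x_i$ is written in binary on its own tape, with the head on the last
digit.
In one step the machine may also test the parity of each register and
apply $S_0$, $S_1$ or $P$ to it.
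The halting state names a register, whose content is the output.
We write $f\in\FT(T)$ if some machine computes $f(\vec x;\vec a)$ within
$T(n)$ steps for all $\vec x$ and $\vec a$, where $n=\max|\vec x|$.
A register is simply a pushdown store.
Hence for $l=0$ our classes are the ordinary time classes of multitape
Turing machines.

\section{Safe nested recursion and the classes $\N[k,m,r]$}

We recall the scheme of \cite{ae}, making its three numerical
characteristics explicit.

\begin{df}[$\prec$-predecessors, $\prec$-functions]\normalfont
For $j$-tuples, $\vec v\prec\vec y$ means that for some $i$ with
$y_i\neq0$ we have
\[
 (v_1,\dots,v_i)=(y_1,\dots,y_{i-1},Py_i),
\]
and each of $v_{i+1},\dots,v_j$ is among $y_1,\dots,y_j,Py_1,\dots,Py_j$.
The \emph{type} $\tau(\vec y)$ records for each $y_i$ whether it is zero,
odd, or even and positive.
A \emph{$\prec$-function} $\pi$ assigns to each type other than
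$\tau(\vec0)$ a $j$-tuple of expressions of the form $y_t$ or $Py_t$.
The value of the tuple assigned to $\tau(\vec y)$ is written
$\pi(\vec y)$, and we require $\pi(\vec y)\prec\vec y$.
\end{df}

Along a chain $\vec y^{\,0}\succ\dots\succ\vec y^{\,t}$ of $j$-tuples, the
vectors of lengths decrease lexicographically and the maximal length never
increases. Thus
\begin{equation}\label{crude}
 t<(n+1)^j \qquad\text{for } n=\max|\vec y^{\,0}|.
\end{equation}

\begin{df}[Safe nested recursion on notation]\label{snrn}\normalfont
Let $\vec y=(y_1,\dots,y_j)$ and $\vec x=(x_1,\dots,x_m)$, and let
$\pi_1,\dots,\pi_r$ be $\prec$-functions.
Given a function $g$, and for each type $w\neq\tau(\vec 0)$ a function
$h_w$ and tuples of functions $\vec g_{w,1},\dots,\vec g_{w,r-1}$, a
recursion of \emph{shape} $(j,m,r)$ defines $f$ as follows.
First, $f(\vec0,\vec x;\vec a)=g(\vec x;\vec a)$.
For $\vec y\neq\vec0$, with $w=\tau(\vec y)$ and
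$\vec v_t=\pi_t(\vec y)$,
\begin{equation}\label{scheme}
\left\{
\begin{array}{rcll}
 b_1&=&f(\vec v_1,\vec x;\vec a),\\
 b_{t+1}&=&f(\vec v_{t+1},\vec x;\vec g_{w,t}(\vec v_t,\vec x;\vec a,b_t))
   &(1\leq t<r),\\
 f(\vec y,\vec x;\vec a)&=&h_w(\vec v_r,\vec x;\vec a,b_r).
\end{array}
\right.
\end{equation}
$\N[k,m,r]$ is the least class that contains the initial functions and is
closed under safe composition and under recursions of all shapes
$(j,m',r')$ with $1\leq j\leq k$, $m'\leq m$ and $1\leq r'\leq r$.
\end{df}

For $r=3$, (\ref{scheme}) is the scheme of \cite{ae}.
The shapes $(1,m,1)$ give the safe recursion of \cite{bc}.

\begin{exam}\normalfont
The equations $f(0;a)=a1$ and $f(yi;a)=f(y;f(y;a))$ define a function in
$\N[1,0,2]$ that appends $2^{|y|}$ ones to $a$.
With one parameter we can put $f'(0,x;a)=f(x;a)$ and
$f'(yi,x;a)=f'(y,x;f'(y,x;a))$.
Then $f'(x,x;a)$ appends $4^{|x|}$ ones.
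By the Main Theorem, it lies in $\N[1,1,2]$ but not in $\N[1,0,3]$.
\end{exam}

\begin{exam}\label{slow}\normalfont
The following $\prec$-function $\sigma_j$ on $j$-tuples descends slowly.
If $i$ is the last index with $y_i\neq0$, let
\[
 \sigma_j(\vec y)=
 \begin{cases}
  (Py_1,\dots,Py_1)&\text{if $i=1$,}\\
  (y_1,\dots,y_{i-1},Py_i,y_1,\dots,y_1)&\text{if $i>1$.}
 \end{cases}
\]
Iterate $\sigma_j$ from $(x,\dots,x)$, where $|x|=n$.
The vectors of lengths run, in decreasing lexicographic order, through all
$(p,q_2,\dots,q_j)$ with $0\leq p\leq n$ and $0\leq q_2,\dots,q_j\leq p$.
So the number of steps needed to reach $\vec0$ is
\[
 d_j(n):=\sum_{p=1}^n(p+1)^{j-1}\geq n^j/j .
\]
\end{exam}

\section{Simultaneous iteration without additional calls}
\label{sec:clock}

In this section $\A$ is any of the classes $\N[k,m,r]$.
We show that $\A$ can update several registers simultaneously, as many
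times as a recursion of $\A$ can count (Theorem \ref{clock}).

\begin{df}[Transitions, clocks]\normalfont
A map $\delta:\mathbb N^s\to\mathbb N^s$ is a \emph{transition} if there
are $\beta\geq1$ and words $u_{i,e}$ over $\{S_0,S_1,P\}$ such that
\[
 \delta(\vec a)_i=u_{i,e(\vec a)}(a_i)\qquad(1\leq i\leq s),
\]
where $e(\vec a)$ is the string of $s\beta$ bits listing the last $\beta$
bits of $a_1,\dots,a_s$.
It is \emph{triangular} if, for each $i$, the word $u_{i,e(\vec a)}$
depends only on the bits taken from $a_1,\dots,a_i$.

A function $N(\vec x)$ is a \emph{clock} of $\A$ if, for every transition
$\delta$ and every $i$, the function
$(\vec x;\vec a)\mapsto\delta^{N(\vec x)}(\vec a)_i$ belongs to $\A$.
\end{df}

\begin{lem}\label{basic}
Constants are clocks of $\A$. Clocks are closed under addition and under
substitution of variables for variables.
\end{lem}
\begin{proof}
Each component of a transition has an explicit definition from
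$S_0,S_1,P$ and $C$.
Now use explicit definitions and the identity
$\delta^{N+N'}=\delta^{N'}\circ\delta^N$.
\end{proof}

\begin{thm}\label{clock}
Suppose that $\A$ admits recursions of shape $(j,m,r)$.
Let $\pi$ be a $\prec$-function on $j$-tuples, and let $N_0(\vec x)$ and
$N_1(\vec y,\vec x)$ be clocks of $\A$, where $\vec x$ has $m$ components.
Then the function $N$ given by
\[
\begin{cases}
 N(\vec0,\vec x)=N_0(\vec x),\\
 N(\vec y,\vec x)=r\cdot N(\pi(\vec y),\vec x)+N_1(\pi(\vec y),\vec x)
   &(\vec y\neq\vec0)
\end{cases}
\]
is a clock of $\A$.
\end{thm}

The difficulty is that a recursive call returns one number, whereas a
transition changes $s$ numbers.
Making a separate call for each component would increase $r$.
Instead, the call will return a history, much like the history tape in
Bennett's reversible simulation \cite{ben}.

\medskip
\begin{proof}
Every recursion below has shape $(j,m,r)$ and $\pi_1=\dots=\pi_r=\pi$.
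We write $\vec v=\pi(\vec y)$ and $K=N(\vec v,\vec x)$.
The correctness of each recursion follows by induction along $\prec$ from
the identities stated with it.

\medskip\noindent
\textbf{Step 1. Triangular transitions.}
Let $\delta$ be triangular.
Its first $i$ components form a transition of $a_1,\dots,a_i$, which we
also call $\delta$.
We show by induction on $i$ that
\[
 F_i(\vec y,\vec x;a_1,\dots,a_i):=\delta^{N(\vec y,\vec x)}(\vec a)_i
\]
belongs to $\A$.
Put $\vec a^{\,t}=\delta^{tK}(\vec a)$ for $0\leq t\leq r$.
For $i'<i$ we have
$a^{t+1}_{i'}=F_{i'}(\vec v,\vec x;a^t_1,\dots,a^t_{i'})$.
Hence $a^t_1,\dots,a^t_{i-1}$, as functions of $(\vec v,\vec x;\vec a)$,
have explicit definitions from $F_1,\dots,F_{i-1}$.
Now $F_i(\vec0,\vec x;\vec a)=\delta^{N_0(\vec x)}(\vec a)_i$, and for
$\vec y\neq\vec0$,
\begin{align*}
 b_1&=F_i(\vec v,\vec x;a_1,\dots,a_i),\\
 b_{t+1}&=F_i(\vec v,\vec x;a^t_1,\dots,a^t_{i-1},b_t)\qquad(1\leq t<r),\\
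 F_i(\vec y,\vec x;\vec a)&=
   \delta^{N_1(\vec v,\vec x)}(a^r_1,\dots,a^r_{i-1},b_r)_i ,
\end{align*}
because $b_t=a^t_i$.
Since $N_0$ and $N_1$ are clocks, this is an instance of (\ref{scheme})
over $\A$.

\medskip\noindent
\textbf{Step 2. Replaying a history.}
From now on $\delta$ is an arbitrary transition, with $s$, $\beta$,
$u_{i,e}$ and $e(\vec a)$ as in the definition. Put $B=s\beta$.
The \emph{history} of $M$ steps is the string of $MB$ bits
\[
 \hist_M(\vec a)=e(\vec a)\,e(\delta(\vec a))\cdots e(\delta^{M-1}(\vec a)).
\]
It satisfies
\begin{equation}\label{concat}
 \hist_{M+M'}(\vec a)=\hist_M(\vec a)\,\hist_{M'}(\delta^M(\vec a)).
\end{equation}
Let $[c]$ be the string of the last $B$ bits of $c$. The transitions
\[
 \mu(c,d)=(P^Bc,\ d\oplus[c]),\qquad
 \rho_i(d,a)=(P^Bd,\ u_{i,[d]}(a))
\]
are triangular.
For blocks $e_1,\dots,e_M$ of $B$ bits,
\begin{align*}
 \mu^M(c\oplus e_1\cdots e_M,\,0)&=(c,\ 0\oplus e_M\cdots e_1),\\
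 \rho_i^M(0\oplus e_M\cdots e_1,\,a)&=
   (0,\ u_{i,e_M}(\cdots u_{i,e_1}(a)\cdots)).
\end{align*}
With $M=N(\vec y,\vec x)$, Step 1 shows that
\[
 \Drop(\vec y,\vec x;c):=\mu^M(c,0)_1,\qquad
 \Play_i(\vec y,\vec x;a,c):=\rho_i^M(\mu^M(c,0)_2,\,a)_2
\]
belong to $\A$. For the same $M$ and all $c$ they satisfy
\begin{equation}\label{play}
\begin{split}
 \Drop(\vec y,\vec x;c\oplus\hist_M(\vec a))&=c,\\
 \Play_i(\vec y,\vec x;a_i,c\oplus\hist_M(\vec a))&=\delta^M(\vec a)_i .
\end{split}
\end{equation}
Define $A^t=(A^t_1,\dots,A^t_s)$ explicitly, for $0\leq t\leq r$, by
\begin{align*}
 A^0_i(\vec v,\vec x;\vec a,b)&=a_i,\\
 A^{t+1}_i(\vec v,\vec x;\vec a,b)&=
  \Play_i(\vec v,\vec x;A^t_i(\vec v,\vec x;\vec a,\Drop(\vec v,\vec x;b)),b).
\end{align*}
By (\ref{concat}), (\ref{play}) and induction on $t$,
\begin{equation}\label{many}
 A^t(\vec v,\vec x;\vec a,c\oplus\hist_{tK}(\vec a))=\delta^{tK}(\vec a).
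\end{equation}

\medskip\noindent
\textbf{Step 3. Recording a history.}
The map $(\vec a,c)\mapsto(\delta(\vec a),c\oplus e(\vec a))$ is a
transition.
As $N_0$ and $N_1$ are clocks, $\A$ contains
\begin{align*}
 H_0(\vec x;\vec a,c)&=c\oplus\hist_{N_0(\vec x)}(\vec a),\\
 H_1(\vec y,\vec x;\vec a,c)&=c\oplus\hist_{N_1(\vec y,\vec x)}(\vec a).
\end{align*}
Define $\Hist(\vec0,\vec x;\vec a,c)=H_0(\vec x;\vec a,c)$ and, for
$\vec y\neq\vec0$,
\begin{align*}
 b_1&=\Hist(\vec v,\vec x;\vec a,c),\\
 b_{t+1}&=\Hist(\vec v,\vec x;A^t(\vec v,\vec x;\vec a,b_t),b_t)
   \qquad(1\leq t<r),\\
 \Hist(\vec y,\vec x;\vec a,c)&=
   H_1(\vec v,\vec x;A^r(\vec v,\vec x;\vec a,b_r),b_r).
\end{align*}
This is again an instance of (\ref{scheme}). We claim that
\[
 \Hist(\vec y,\vec x;\vec a,c)=c\oplus\hist_{N(\vec y,\vec x)}(\vec a).
\]
This is clear for $\vec y=\vec0$.
If it holds at $\vec v$ for all safe arguments, then (\ref{concat}) and
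(\ref{many}) give $b_t=c\oplus\hist_{tK}(\vec a)$ for $t=1,\dots,r$.
The last equation appends the history of $N_1(\vec v,\vec x)$ further
steps, so the claim holds at $\vec y$.
Finally, by (\ref{play}),
\[
 \delta^{N(\vec y,\vec x)}(\vec a)_i=
 \Play_i(\vec y,\vec x;a_i,\Hist(\vec y,\vec x;\vec a,0)),
\]
which is an explicit definition in $\A$.
\end{proof}

\section{Time-bounded functions belong to $\N[k,m,r]$}

In this section we obtain the inclusions from right to left in the Main
Theorem, by running a machine on a sufficiently large clock. Put
\[
 T_c(n)=(n+2)^c\,r^{\,n^k/k+c(n+1)^{k-1}},\qquad
 U_c(n)=r^{\,c(n+1)^k}.
\]

\begin{lem}\label{large}
For every $c$, the class $\N[k,0,r]$ has a clock $K(x)\geq T_c(|x|)$, and
the class $\N[k,1,r]$ has a clock $K(x)\geq U_c(|x|)$.
\end{lem}
\begin{proof}
Let $n=|x|$. By Lemma \ref{basic}, it suffices to reach these bounds for
large $n$ and up to a constant factor.
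We begin with $\N[k,0,r]$.
Theorem \ref{clock} with $\pi=\sigma_j$, $N_0=1$ and $N_1=0$, followed by
identification of the variables, gives the clock $r^{d_j(n)}$ for each
$j\leq k$.

\textsc{Case} $k=1$ or $r=1$.
Here $T_c(n)=O(n^cr^n)$.
Start from the clock $K_0(x)=r^n$ and put
\[
 K_{e+1}(0)=0,\qquad K_{e+1}(yi)=rK_{e+1}(y)+K_e(y).
\]
These are clocks by Theorem \ref{clock}.
Pascal's rule gives $K_e(x)=\binom ne r^{n-e}$, so $K_c$ suffices.

\textsc{Case} $k,r\geq2$.
For $\vec y=(y_1,\dots,y_{k-1})$ define a $\prec$-function on $k$-tuples by
\[
 \pi(\vec y,z)=
 \begin{cases}
  (\sigma_{k-1}(\vec y),z)&\text{if $\vec y\neq\vec0$,}\\
  (\vec0,Pz)&\text{if $\vec y=\vec0$ and $z\neq0$.}
 \end{cases}
\]
Given a clock $K$, apply Theorem \ref{clock} with this $\pi$, with
$N_0=0$ and with $N_1(\vec y,z)=K(z)$.
For $x\neq0$, the iteration of $\pi$ leads from $(x,\dots,x)$ to
$(\vec0,x)$ in $d=d_{k-1}(n)\geq1$ steps.
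The last of these steps contributes the summand $K(x)$, and each earlier
step multiplies it by $r$. Hence
\[
 N(x,\dots,x)\geq r^{d-1}K(x)\geq r^{\,n^{k-1}/(k-1)-1}K(x).
\]
Starting from $r^{d_k(n)}$ and repeating the construction $e$ times, we
get a clock that is at least $r^{\,n^k/k+en^{k-1}/(k-1)-e}$ for $n\geq1$.
For large $e$ this eventually exceeds $T_c(n)$.

Now consider $\N[k,1,r]$.
Given a clock $K$, apply Theorem \ref{clock} with one parameter $z$, with
$\pi=\sigma_k$, $N_0(z)=K(z)$ and $N_1=0$.
Identifying all variables gives the clock $r^{d_k(n)}K(x)$.
Starting from $K=1$, we reach $r^{\,en^k/k}$ after $e$ repetitions, and
large $e$ again suffices.
\end{proof}

\begin{thm}\label{complete}
For every $c$, we have $\FT(T_c)\subseteq\N[k,0,r]$ and
$\FT(U_c)\subseteq\N[k,1,r]$.
\end{thm}
\begin{proof}
Let a machine compute $f(\vec x;\vec a)$ within the bound in question.
Code its tape symbols $\alpha$ by bit strings $\lceil\alpha\rceil$ of a
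common length, the blank by a string of zeros.
We represent a configuration by the following numbers.
\begin{itemize}
\item One number codes the state, the initial state being $0$.
\item Each register is represented by its content.
\item Each tape is represented by two numbers. One lists the scanned cell
and the cells to its left, and the other lists the cells to its right.
In both, the cell nearest to the head is the least significant block.
\end{itemize}
A step of the machine inspects a bounded number of final bits of these
numbers and, depending on them, deletes and appends a bounded number of
bits.
So it is given by a transition $\delta$.
We let $\delta$ leave halting configurations unchanged, and extend it by
the identity where the inspected bits are not valid codes.

Every component of the initial configuration is $0$, some $a_i$, or some
$\mathit{code}(x_i;)$, where
\[
 \mathit{code}(0;)=0,\qquad
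 \mathit{code}(yi;)=\mathit{code}(y;)\oplus\lceil i\rceil\quad(yi\neq0).
\]
This recursion has shape $(1,0,1)$.
Let $K$ be the clock from Lemma \ref{large}.
Then $N(\vec x)=K(0)+\sum_iK(x_i)$ is a clock that bounds the running time.
Applying $\delta^{N(\vec x)}$ to the initial configuration, we obtain all
components of the halting configuration as functions in the algebra.
A case distinction by $C$ on the bits of the state selects the output
register.
\end{proof}

\section{Functions of $\N[k,m,r]$ meet the time bounds}
\label{sec:upper}

It remains to prove the converse inclusions.
We first bound the size of the tree obtained by unfolding a definition.
Then we evaluate the definition in time proportional to this size, up to a
polynomial factor in $n$.

\begin{df}[Call trees]\normalfont
A \emph{definition} is a construction of a function from the initial
functions by the two schemes.
A \emph{call} is a pair $\gamma=(F,\vec x)$ of a definition and values for
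its normal arguments.
Calls of initial functions are \emph{leaves}.
For any other call, the applicable defining equations form a straight-line
program with children $\gamma_1,\dots,\gamma_q$.
Its line $t$ evaluates $\gamma_t$ at safe arguments chosen from $\vec a$
and the results of earlier lines, and line $q$ gives the result.
Thus a composition has the children $h_1,h_2,\dots$ and $g$, and a
recursion at $\vec0$ has the child $g$.
At $\vec y\neq\vec0$, the children are the recursive calls in
(\ref{scheme}), the components of the $\vec g_{w,t}$, and $h_w$.
Each child carries the normal arguments prescribed by the equation.
Let $L(\gamma)$ be the number of leaves of the tree below $\gamma$.
\end{df}

The tree does not depend on the safe arguments.
For a fixed definition its branching is bounded, and by (\ref{crude}) its
height is polynomial in $n=\max|\vec x|$.

The coefficient $1/k$ comes from the next lemma, which shows that Example
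\ref{slow} is essentially the worst case.
The term $-p^j$ is needed because other functions are called at the end of
a chain.

\begin{lem}\label{chain}
Let $\vec y^{\,0}\succ\dots\succ\vec y^{\,t}$ be a chain of $j$-tuples, and
let $n=\max|\vec y^{\,0}|$ and $p=\max|\vec y^{\,t}|$. Then
\[
 t\leq\frac{n^j-p^j}{j}+2j(n+1)^{j-1}.
\]
\end{lem}
\begin{proof}
The members of the chain have distinct vectors of lengths.
For a member $\vec y$ put $\lambda=|y_1|$ and $\nu=\max|\vec y|$.
Neither quantity increases along the chain.
So $p\leq\nu\leq n$, and the pair $(\lambda,\nu)$ takes at most $2n+1$
values.

Suppose that $\lambda<\nu$, which requires $j\geq2$.
Then one of the last $j-1$ lengths equals $\nu$, so at most
$(j-1)(n+1)^{j-2}$ members share this pair.
Altogether at most $2(j-1)(n+1)^{j-1}$ members have $\lambda<\nu$.

At most $(i+1)^{j-1}$ members have $\lambda=\nu=i$.
Separating the two largest terms and comparing the others with
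$\int_p^nz^{j-1}dz$, we get
\[
 \sum_{i=p}^n(i+1)^{j-1}\leq2(n+1)^{j-1}+\frac{n^j-p^j}{j}.
\]
The lemma follows by adding the two counts.
\end{proof}

\begin{lem}\label{leaves}
For every definition $F$ in $\N[k,m,r]$ there is a constant $c$ such that,
with $n=\max|\vec x|$,
\[
 L(F,\vec x)\leq(n+2)^c\,U_c(n).
\]
If $m=0$, then $c$ can be chosen so that $L(F,\vec x)\leq T_c(n)$.
\end{lem}
\begin{proof}
We use induction on $F$.
The bounds are monotone in $n$ and $c$, and increasing $c$ absorbs any
polynomial factor.
This settles the initial functions and composition.

Let $F$ be a recursion with $j\leq k$ variables, and let $c$ serve for all
definitions from which it is built.
By (\ref{crude}), calls of $F$ itself occur only at depths $t<(n+1)^k$,
and there are at most $r^t$ of them at depth $t$.
Each has at most $q$ children that call earlier definitions, for a
constant $q$.
We refer to these children as \emph{exits of level $t$}.
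Every leaf is an exit or lies below one, and therefore
\begin{equation}\label{exit}
 L(F,\vec x)\leq q(n+1)^k\cdot
 \max\{r^tL(\gamma):\gamma\text{ is an exit of level }t\}.
\end{equation}
The first bound follows from $t<(n+1)^k$ and the induction hypothesis.

Now let $m=0$.
Take an exit $\gamma$ of level $t$, and let $p\leq n$ be the maximal length
of its normal arguments. We claim that
\[
 t\leq\frac{n^k-p^k}{k}+2k(n+1)^{k-1}.
\]
For $j<k$ this follows from (\ref{crude}).
For $j=k$ there are two cases.
Either the normal arguments of $\gamma$ end a chain of $t+1$ steps from
$\vec x$, or $\gamma$ calls the base function.
In the second case $p=0$, and a chain of $t$ steps leads from $\vec x$ to
$\vec0$.
Lemma \ref{chain} gives the claim in both cases.
By the induction hypothesis,
\[
 r^tL(\gamma)\leq r^t\,T_c(p)\leq
 (n+2)^c\,r^{\,n^k/k+(c+2k)(n+1)^{k-1}},
\]
since the terms $p^k/k$ cancel.
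Together with (\ref{exit}) this proves the second bound.
\end{proof}

\begin{thm}\label{sound}
Let $F$ define $f$. There are a constant $d$ and a machine that computes
$f(\vec x;\vec a)$ within $L(F,\vec x)\cdot(n+2)^d$ steps, where
$n=\max|\vec x|$.
\end{thm}

Copying whole safe arguments at each call could make the time quadratic in
$L$.
We avoid this by using the fact that a call depends only on the final bits
of its safe arguments, a property of safe recursion that goes back to
Bellantoni \cite{bel}.
The level-by-level accounting resembles that of the simulations in
\cite{hs,pf}.

\medskip
\begin{proof}
Fix the root $(F,\vec x)$ and the corresponding $n$.
Give each call in its tree the \emph{weight} $W(\gamma)=(n+1)L(\gamma)$.
The weight of an inner call is the sum of the weights of its children.
Every normal argument in the tree has the form $P^tx_i$, so only
polynomially many distinct calls occur.
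Their weights have polynomially many digits.
Thus the table of all weights can be computed in time polynomial in $n$.

A \emph{description} of a number $b$ relative to $a_1,\dots,a_l$ is a pair
$(i,u)$ with $0\leq i\leq l$ and $b=u(a_i)$, where $a_0=0$.
We use the following fact.
\begin{quote}
$(*)$ The last $M$ bits of $u(a)$ can be computed from $u$ and the last
$M+|u|$ bits of $a$ in $O(M+|u|)$ steps.
\end{quote}
Indeed, one writes these bits on a tape and executes $u$ there.
Each letter of $u$ removes at most one known bit.

We construct a recursive procedure.
Its input is a call $\gamma$ and the last $W(\gamma)$ bits of each safe
argument, padded with leading zeros if necessary.
Its output is a description $(i,u)$ of the value of the call, with
$|u|\leq W(\gamma)$.

\textsc{Case} $\gamma$ is a leaf.
Here $W(\gamma)=n+1$. Let $\varepsilon$ be the empty word.
For a zero function return $(0,\varepsilon)$, and for the projection onto
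$a_i$ return $(i,\varepsilon)$.
For the projection onto a normal argument return $(0,u)$, where $u$ spells
out its at most $n$ digits.
For $S_0$, $S_1$ and $P$ return $(1,u)$ with the corresponding one-letter
word.
For $C$ return $(2,\varepsilon)$ or $(3,\varepsilon)$, according to the
last bit of the first argument.

\textsc{Case} $\gamma$ has children $\gamma_1,\dots,\gamma_q$.
We execute the straight-line program.
For the result of line $t$ we store a description relative to the safe
arguments of $\gamma$, whose word has length at most
$W(\gamma_1)+\dots+W(\gamma_t)$.
Suppose this has been done for the lines before $t$.
Then each operand of line $t$ has a description whose word has length at
most $W(\gamma)-W(\gamma_t)$.
By $(*)$ we can compute the last $W(\gamma_t)$ bits of each operand, and
so invoke the procedure on $\gamma_t$.
Let it return $(i,u)$.
If $i=0$, we store $(0,u)$.
Otherwise we store $(i',u'u)$, where $(i',u')$ describes the $i$th operand.
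The length bound is preserved.
After line $q$ we return the last stored description.

To implement the procedure, keep its frames on a tape used as a stack.
The frame of $\gamma$ has $O(W(\gamma))+n^{O(1)}$ symbols.
Apart from the recursive invocations, the work on $\gamma$ consists of
looking up weights, a bounded number of passes over the top frames, and a
bounded number of uses of $(*)$.
With binary counters for the lengths, this takes $W(\gamma)\,n^{O(1)}$
steps.
The calls at any one depth have disjoint sets of leaves below them, so
their weights sum to at most $W(F,\vec x)$.
Since the height is polynomial, the total time is $W(F,\vec x)\,n^{O(1)}$.

The machine for $f$ reads the last $W(F,\vec x)$ bits of each register
with $P$, and restores the registers with $S_0$ and $S_1$.
It runs the procedure on the root and obtains $(i,u)$.
Then it executes $u$ on register $i$ and halts, naming that register.
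These additional actions stay within the same bound.
\end{proof}

\noindent\textbf{Proof of the Main Theorem.}
Lemma \ref{leaves} and Theorem \ref{sound} give the three inclusions from
left to right; note that $U_c=1$ when $r=1$.
Theorem \ref{complete} gives the converse inclusions in the first two
lines.
The third line then follows from
$\FT(n^{O(1)})=\N[k,0,1]\subseteq\N[k,m,1]$.
\hfill$\square$

\begin{col}
\
\begin{enumerate}
\item Let $r,r'\geq2$, and let $(k,r)$ precede $(k',r')$ lexicographically.
Then $\N[k,0,r]\subsetneq\N[k',0,r']$, and the classes are separated by a
$0$--$1$ valued function of one normal argument.
\item For $m\geq1$ and $r\geq2$, we have
$\N[k,m,r]=\bigcup_{r'}\N[k,0,r']$.
\item $\N=\bigcup_k\N[k,0,2]=\FT\bigl(2^{n^{O(1)}}\bigr)$.
\end{enumerate}
\end{col}
\begin{proof}
All equalities and inclusions follow by comparing the bounds in the Main
Theorem.
For the separation we use the time hierarchy theorem \cite{hs}: if $t_2$ is
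time constructible, $t_1(n)\geq n$ for large $n$, and
$t_1\log t_1=o(t_2)$, then some language is decidable in time $O(t_2)$ but
not in time $O(t_1)$. Take
\[
 t_1(n)=(r+\tfrac12)^{n^k/k},\qquad t_2(n)=(r')^{\lfloor n^{k'}/k'\rfloor}.
\]
Identify a binary word $w$ with the number whose digits are $1w$.
The characteristic function of the language lies in $\N[k',0,r']$.
It is not in $\N[k,0,r]$, since $T_c(n+1)=O(t_1(n))$ for every $c$.
\end{proof}

Thus the parameter-free fragments form a strict hierarchy of order type
$\omega^2$ that exhausts $\N$, and a single parameter is worth exactly as
much as an arbitrary constant number of nested calls.

\begin{rem}\normalfont
The first line of the Main Theorem gives machine-free forms of statements
about exact exponential algorithms.
Fix $w$ and $q$, and list the $(2V)^w$ clauses of width $w$ over $V=q|y|$
variables in lexicographic order.
Let $\mathit{sat}_{w,q}(y;a)$ be $1$ if the clauses selected by the last
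$(2V)^w$ bits of $a$ are simultaneously satisfiable, and $0$ otherwise.
Then $\mathit{sat}_{w,q}\in\N[1,0,r]$ if and only if a multitape Turing
machine decides the satisfiability of such clause sets on $V$ variables in
time $V^{O(1)}r^{V/q}$.
(Padding $V$ to a multiple of $q$ costs only a constant factor.)
The bases $r^{1/q}$ obtained in this way are dense in $[1,\infty)$.
\end{rem}

\end{document}
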